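\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{The height and profile of random increasing trees of several types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Increasing $k$-trees are one of many families of increasing trees governed by a system of differential equations. We prove that every irreducible nonlinear polynomial system with nonnegative coefficients produces trees of logarithmic height. Under a growth condition and a mixing condition, the random profile is Gaussian and we determine the width. An example with three types shows that, in general, neither a critical exponent nor a depth constant exists.
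\end{abstract}

\section{Introduction}

An increasing tree is a rooted tree labeled by $1,\dots,n$ so that the labels grow along every path leaving the root. Such trees record the histories of recursive constructions, and they model search trees, runs of concurrent programs and growing networks. One type of node is often not enough. Darrasse, Hwang, Bodini and Soria~\cite{DHBS} needed $k$ types to follow graph distances in a random increasing $k$-tree, and were thus led to a system of differential equations. By solving the equations for the first moments, they obtained a Gaussian expected profile, a logarithmic upper bound for the height, and a lower bound for the width.

They presented these results as an instance of an empirical rule: the usual random trees are either $\sqrt n$-trees or $\log n$-trees. To make the rule precise, take a vector $\Phi=(\Phi_1,\dots,\Phi_r)$ of polynomials with nonnegative coefficients. It defines two models:
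\begin{itemize}
\item[--] \emph{simply-generated trees} of $r$ types, enumerated by the algebraic system $y=z\Phi(y)$, and
\item[--] \emph{increasing trees} of $r$ types, enumerated by the differential system $y'=\Phi(y)$.
\end{itemize}
The first model has a general theory. If the system is irreducible and nonlinear, the Drmota--Lalley--Woods theorem gives coefficients asymptotic to $C\rho^{-n}n^{-3/2}$ \cite[Section VII.6]{FS}, and the height is of order $\sqrt n$; see \cite{Mi,ABST}.

For the second model, the results known to us concern a single equation or particular systems. Bergeron, Flajolet and Salvy~\cite{BFS} treated enumeration and depth for one polynomial equation. The height was then studied in \cite{BDMS,Dr} and the width in \cite{DH}. Distances in variants of $k$-trees and in Apollonian networks are analyzed in \cite{PS,CFU,KKV}. Equations of higher order arise for multilabeled trees~\cite{KP}, increasing diamonds~\cite{BDFGH} and histories of B-trees~\cite{BW}. The asymptotic results in these works start from a singular expansion of the generating function, or from a process that grows the tree node by node. A general system offers neither.

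Our purpose is to supply a general theory for the second model; see Table~\ref{tb}. The main result, Theorem~\ref{thm-height}, needs only the two hypotheses of the algebraic case: \emph{every irreducible nonlinear system defines a family of $\log n$-trees, whose coefficients lie between $n^{-C}\rho^{-n}$ and $n^{C}\rho^{-n}$.} If the generating functions grow like powers and a graph condition holds, the random profile is uniformly within $O(n/\log n)$ of a Gaussian curve (Theorems~\ref{thm-mean} and~\ref{thm-profile}). For $k$-trees, this turns the lower bound of \cite{DHBS} for the width into an asymptotic formula. Finally, Theorem~\ref{thm-osc} shows that the literal analogue of the Drmota--Lalley--Woods theorem is false.

\begin{table}[h]
\begin{center}
\begin{tabular}{|r||c|c|}\hline
 & Simply-generated & Increasing\\ \hline
System & $y=z\Phi(y)$ & $y'=\Phi(y)$\\ \hline
Coefficients & $\sim C\rho^{-n}n^{-3/2}$ & $\rho^{-n}n^{O(1)}$ (Theorem~\ref{thm-height})\\ \hline
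Height & order $\sqrt n$ & order $\log n$ (Theorem~\ref{thm-height})\\ \hline
Depth of a random node & Rayleigh law & Gaussian law if mixing (Theorem~\ref{thm-mean})\\ \hline
Exponent, depth constant & exist & need not exist (Theorem~\ref{thm-osc})\\ \hline
\end{tabular}
\end{center}
\caption{\emph{The two models for an irreducible nonlinear $\Phi$.}}\label{tb}
\end{table}

The main difficulty is to bound every single coefficient from below without knowing the nature of the singularity. We do this by deleting loops from trees, as in the proof of Parikh's theorem~\cite{Pa}. About $\log n$ deletions are needed to reach a prescribed size, and we show that together they cost only one polynomial factor.

Section~\ref{sec-def} introduces the model and its generating functions. Section~\ref{sec-height} treats enumeration and height. The expected profile is derived in Section~\ref{sec-mean}, and the random profile and the width in Section~\ref{sec-profile}. Section~\ref{sec-osc} gives the oscillating example.

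\section{Increasing trees of several types and generating functions}\label{sec-def}

\paragraph{Specifications.}
Throughout, $c$ and $C$ are positive constants that depend only on the family and may change from line to line. Inequalities between vectors are componentwise.

\begin{definition}
A specification consists of types $1,\dots,r$, weights $a_{i,0}\ge0$, and finitely many rules $i\to(j_1,\dots,j_q)$ with $q\ge0$, each with a positive weight. We call $i$ the head of the rule, and its $q$ positions its slots. Each slot $\omega$ has an integer length $\ell_\omega\ge0$.

A tree of type $i$ is either empty, with weight $a_{i,0}$, or it is a node of type $i$ carrying a rule with head $i$, whose slots are filled by trees of types $j_1,\dots,j_q$. Its weight is then the weight of the rule times the weights of these trees.
\end{definition}

The size of a tree is its number of nodes. Let $n!\,a_{i,n}$ be the total weight of the increasingly labeled trees of type $i$ and size $n$. The series $y_i(z)=\sum_na_{i,n}z^n$ satisfy
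\[
 y_i'=\Phi_i(y),\qquad y_i(0)=a_{i,0},
\]
where a rule $i\to(j_1,\dots,j_q)$ of weight $w$ contributes $wy_{j_1}\cdots y_{j_q}$ to $\Phi_i$. We write $\omega:i\to j$ for a slot of type $j$ in a rule with head $i$. The slots are the arcs of the \emph{dependency graph}.

We always assume that no $y_i$ vanishes identically, that the specification is \emph{irreducible} (the dependency graph is strongly connected), and that it is \emph{nonlinear} (the largest number $Q$ of slots in a rule is at least $2$).

The size $n$ is \emph{admissible} for $i$ if $a_{i,n}>0$. The random tree of type $i$ and size $n$ is then chosen among the increasingly labeled trees with probability proportional to its weight. The \emph{depth} of a node is the total length of the slots between it and the root. We denote by $H_n$ the largest depth, by $D_n$ the depth of a uniform node, by $X_{n,d}$ the number of nodes of depth $d$ (the \emph{profile}), and by $W_n=\max_dX_{n,d}$ the \emph{width}.

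\paragraph{Increasing $k$-trees.}
We recall the encoding of \cite{DHBS}. Start from a $k$-clique containing the vertex $1$, and join each new vertex to a uniformly chosen $k$-clique. Give a $k$-clique the type $j$ if exactly $j$ of its vertices realize its distance to the vertex $1$. Attaching a vertex leaves the clique available and creates $k$ new cliques. Of these $k+1$ cliques, $k-j+1$ have type $j$ and $j$ have type $j-1$, where type $0$ means type $k$ one step further away. Hence
\begin{equation}\label{ktree}
 y_j'=y_{j-1}^{\,j}\,y_j^{\,k-j+1},\qquad y_j(0)=1,\qquad y_0=y_k,
\end{equation}
and $y_j=(1-kz)^{-1/k}$ for every $j$. Give length $1$ to the slot $y_0$ and length $0$ to the others. Then $X_{n,d}$ counts the added vertices at distance $d+1$ from the vertex $1$: it is the connectivity-profile.

\paragraph{Contexts.}
A \emph{context} is a tree in which some empty subtrees are declared to be holes and are given weight $1$. We only consider contexts of positive weight. A \emph{loop} is a context with a single hole, whose type is that of the context.

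Let $h(v)$ be the size of the subtree rooted at $v$. A tree of size $n$ has $n!/\prod_vh(v)$ increasing labelings. So a fixed context of type $i$, with $p\ge1$ nodes and with holes of types $j_1,\dots,j_R$, gives
\begin{equation}\label{graft}
 a_{i,n+p}\ge c\,(n+p)^{-p}\,[z^n]\,y_{j_1}(z)\cdots y_{j_R}(z),
\end{equation}
where $c$ is the weight of the context. By our assumptions, such a context exists for every choice of $i,j_1,\dots,j_R$.

The case $R=1$ shows that all the $y_i$ have the same radius of convergence $\rho$. It also shows that the greatest common divisor $g$ of the differences of admissible sizes is the same for all types. The sizes of the loops of type $i$ form an additive semigroup. By filling one of two holes, we see that it contains a translate of the set of admissible sizes. Therefore \emph{every large multiple of $g$ is the size of a loop of type $i$}. In particular, the large admissible sizes for $i$ fill one residue class modulo $g$.

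\begin{lemma}\label{lem-upper}
We have $0<\rho<\infty$, and $a_{i,n}\le n^C\rho^{-n}$ for $n\ge2$. The vector $y(t)$ is unbounded as $t\uparrow\rho$.
\end{lemma}

\begin{proof}
Cauchy's existence theorem gives $\rho>0$. By (\ref{graft}), $a_{i,2n+p}\ge c(2n+p)^{-p}a_{i,n}^2$. Iterating from an admissible $n\ge2$ along $n_s=2^s(n+p)-p$ gives
\[
 2^{-s}\log a_{i,n_s}\ge\log a_{i,n}-C\sum_{u\ge0}2^{-u}(u+\log n).
\]
The upper limit of the left side is at most $(n+p)\log(1/\rho)$. This proves $\rho<\infty$ and the bound on $a_{i,n}$. If $y$ were bounded, the differential equation would continue it analytically across $\rho$, against Pringsheim's theorem.
\end{proof}

Multiplying the weights of all rules by $\rho$ does not change the random trees. From here to the end of Section~\ref{sec-profile}, \emph{all arguments use the normalization $\rho=1$}. Each $y_j'$ is a nonzero series with nonnegative coefficients, so $y_j'(t)\ge ct^C$. With Lemma~\ref{lem-upper}, this yields
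\begin{equation}\label{Pi}
 \Pi_n:=\prod_{1\le j\le r}\frac{y_j'(1-1/n)}{y_j'(n^{-2})}\le n^C\qquad(n\ge2).
\end{equation}

\paragraph{Timed trees.}
The following is the Boltzmann model of Bodini, Roussel and Soria~\cite{BRS}, without normalization. Fix $0<z<1$. A \emph{timing} of a tree gives each node a time in $(0,z)$, smaller than the time of its parent. Let $\nu_{i,z}$ be the measure on timed trees of type $i$ given by weight times Lebesgue measure.

Ranking the nodes by decreasing time gives an increasing labeling, and each labeling occupies the volume $z^n/n!$. So the trees of size $n$ have mass $a_{i,n}z^n$. Given the size $n$, the tree is our random tree, and its set of times is an independent sample of $n$ uniform points. In particular, if $z=1-1/n$ and the size is $m\le n$, then
\begin{equation}\label{quarter}
 \PP(\text{all times exceed }n^{-2})\ge(1-1/n)^n\ge1/4 .
\end{equation}

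Let $J_\omega(t)$ be the weight of the rule containing $\omega$, times the product of the $y_j(t)$ over its other slots. Then $J_{ij}=\sum_{\omega:i\to j}J_\omega$ is the Jacobian matrix of $\Phi$ at $y$. Put
\[
 G(t,s)=\sum_{l\ge0}\ \int_{t>t_1>\dots>t_l>s}J(t_1)\cdots J(t_l)\dd t_1\cdots\dd t_l .
\]
Thus $G_{ij}(t,s)$ is the mass of the contexts of type $i$ with one hole, of type $j$, that are timed in $(0,t)$ and in which the ancestors of the hole have times above $s$. The matrix $G$ is also the propagator of the linear equation $f'=Jf$, of which $y'$ is a solution. So $y'(t)=G(t,s)y'(s)$, and positivity gives
\begin{equation}\label{G}
 G_{ij}(t,s)\le y_i'(t)/y_j'(s).
\end{equation}

Finally, the timed trees with one marked node have total mass $zy_i'(z)$. After normalization, the time $t'$ of the marked node is uniform on $(0,z)$. Given $t'$, the path to the marked node is a Markov chain on the types, run from time $z$ down to time $t'$, which crosses the slot $\omega:j\to j'$ at rate
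\begin{equation}\label{rate}
 J_\omega(t)\,y_{j'}'(t)/y_j'(t).
\end{equation}
Indeed, the total rate in state $j$ is $y_j''/y_j'$. The holding probabilities therefore cancel against the quotients in (\ref{rate}), and a path ending in type $j$ has density $J_{\omega_1}(t_1)\cdots J_{\omega_l}(t_l)\,y_j'(t')/y_i'(z)$, as required.

\section{Enumeration and height}\label{sec-height}

\begin{theorem}\label{thm-height}
For every irreducible nonlinear specification there is a constant $C$ such that, for every type $i$ and every admissible $n\ge2$,
\begin{equation}\label{coef}
 n^{-C}\rho^{-n}\le a_{i,n}\le n^C\rho^{-n}.
\end{equation}
If all slots have length $1$, then moreover
\begin{equation}\label{tail}
 \PP(H_n\ge l)\le n^C\,\frac{(C\log n)^l}{l!}\qquad(l\ge0).
\end{equation}
Consequently $\PP(H_n\ge C'\log n+x)\le e^{-x}$ for some $C'$ and all $x\ge0$, and $\E(H_n^p)\asymp(\log n)^p$ for every fixed $p>0$.
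\end{theorem}

The upper bounds on the height extend at once to arbitrary lengths, with other constants.

The proof of the lower bound in (\ref{coef}) has three steps. We first find one size of order $n$ whose coefficient is not too small. We then take a bounded number of trees of this size and delete loops until their total size is $n+O(1)$. Finally we bound the cost of these deletions by (\ref{G}).

The \emph{heavy path} of a tree starts at the root and always moves to a largest subtree (the leftmost, in case of a tie), until it reaches a node with $h=1$. Each step divides $h$ by at most $2Q$. For real $x$ between $1$ and the size of the tree, let $v(x)$ be the first node of this path with $h\le x$. Then
\begin{equation}\label{heavy}
 x/(2Q)<h(v(x))\le x .
\end{equation}

\begin{lemma}\label{lem-seed}
For every large $x$ there are a type $j$ and an integer $m\in(x/(2Q),x]$ with $a_{j,m}\ge x^{-C}$.
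\end{lemma}

\begin{proof}
Let $\kappa=\max_jy_j'/y_j$. Differentiating the system gives $y_j''\le Q\kappa y_j'$. Hence $\kappa'\le Q\kappa^2$, that is $(1/\kappa)'\ge-Q$, almost everywhere. Since $y$ is unbounded near $1$, so is $\kappa$. It follows that $\kappa(t)\ge1/(Q(1-t))$.

Take $z=1-1/(4Qx)$ and a type $i$ attaining $\kappa(z)$. Under the probability $\nu_{i,z}/y_i(z)$, the size $N$ has mean $z\kappa(z)\ge3x$, and $\E(N^2)\le x^C$ by Lemma~\ref{lem-upper}. By the Cauchy--Schwarz inequality, $\PP(N\ge x)\ge(2x)^2/\E(N^2)$. As $y_i(z)\ge c$, the trees of size at least $x$ have $\nu_{i,z}$-mass at least $x^{-C}$.

By (\ref{heavy}), each of these trees has a node with $h\in(x/(2Q),x]$. For $m$ in this range, the trees with a marked node of type $j$ and with $h=m$ have mass
\[
 \int_0^zG_{ij}(z,t)\,m\,a_{j,m}t^{m-1}\dd t\le m\,a_{j,m}\,y_i'(z)\int_0^z\frac{t^{m-1}}{y_j'(t)}\dd t\le x^Ca_{j,m}.
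\]
Summing over the at most $rx$ pairs $(j,m)$ proves the lemma.
\end{proof}

If $v'$ is a descendant of $v$ of the same type, the subtree of $v$ minus the subtree of $v'$ is a loop. To \emph{delete} it is to replace the former subtree by the latter. The remaining nodes keep their times, which still form a timing. Put $\lambda=(4Q)^r$.

\begin{lemma}\label{lem-loops}
In a tree of size $m$ one can choose, for each integer $s\ge0$ with $\lambda^{s+1}\le m$, a loop between two nodes of the heavy path, of size in $[m\lambda^{-s-1},m\lambda^{-s}]$. These loops are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $x_u=m(4Q)^{-u}$. By (\ref{heavy}), $2x_{u+1}<h(v(x_u))\le x_u$. Among the $r+1$ nodes $v(x_u)$ with $rs\le u\le rs+r$, two have the same type. If their indices are $u<u'$, the loop between them has size in $[x_{u+1},x_u]$. Different values of $s$ use non-overlapping stretches of the path.
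\end{proof}

We fix such a choice for each tree, and call the loop with index $s$ the loop of \emph{level} $s$.

\begin{proof}[Proof of Theorem~\ref{thm-height}]
Let $n$ be a large integer, not necessarily admissible, and let $z=1-1/n$. Take $j$ and $m$ from Lemma~\ref{lem-seed} with $x=n/\lambda^2$. Put $R=\lceil n/m\rceil$, so that $\lambda^2\le R\le2Q\lambda^2+1$. Let $\mathcal F$ be the set of $R$-tuples of timed trees of type $j$ and size $m$, with all times in $(n^{-2},z)$. By (\ref{quarter}), its mass is at least $(a_{j,m}z^m/4)^R\ge n^{-C}$.

\emph{Deleting loops.} Call \emph{excess} the total size of a tuple minus $n$. Initially it lies in $[0,m)$. We treat the levels $s=1,2,\dots$ of Lemma~\ref{lem-loops} in turn. While the excess is at least $m\lambda^{-s}$, we delete the loop of level $s$ from the first tree that still has it.

The excess stays nonnegative. It is less than $m\lambda^{1-s}$ when level $s$ begins, and each deletion at this level removes at least $m\lambda^{-s-1}$ nodes. So at most $\lambda^2\le R$ deletions are needed, and we never run out of trees. After the last level, the excess is less than $\lambda^2$. Thus every tuple in $\mathcal F$ is reduced to a tuple of total size in $[n,n+\lambda^2)$.

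\emph{The cost of the deletions.} Let $T$ be one of the original trees and $T'$ its reduction. The last node of the heavy path of $T$ is never deleted; mark it in $T'$. Let $v_1,\dots,v_l$ be the path from the root of $T'$ to the marked node. Let $j_1,\dots,j_l$ be the types of these nodes and $t_1,\dots,t_l$ their times, and put $t_0=z$.

The tree $T$ is obtained by inserting, just above each $v_b$, a loop of type $j_b$, possibly without nodes. This loop is timed in $(0,t_{b-1})$, and the ancestors of its hole have times above $t_b$. Insertion multiplies the weights and concatenates the time coordinates. For a given marked $T'$, the total mass of all possible insertions is therefore
\[
 \prod_{1\le b\le l}G_{j_bj_b}(t_{b-1},t_b)\le\prod_{1\le b\le l}\frac{y_{j_b}'(t_{b-1})}{y_{j_b}'(t_b)}\le\Pi_n .
\]
The last inequality is the key point. It holds because each $y_j'$ is nondecreasing and the intervals $(t_b,t_{b-1})$ are disjoint subintervals of $(n^{-2},z)$.

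There are at most $n$ choices for the marked node in each reduced tree. Integrating over the reduced tuples, we get
\[
 n^{-C}\le\operatorname{mass}(\mathcal F)\le(n\Pi_n)^R\sum_{n\le N<n+\lambda^2}[t^N]\,y_j(t)^R .
\]
Since $R$ is bounded, (\ref{Pi}) shows that one term of the sum is at least $n^{-C}$. By (\ref{graft}), there is then a constant $K$ with the following property: for every $i$ and every large $n$, some $n_1\in[n,n+K]$ satisfies $a_{i,n_1}\ge n^{-C}$.

\emph{The exact size.} Choose $K'$ such that every multiple of $g$ from $K'$ on is the size of a loop of type $i$. Let $n$ be large and admissible, and apply the last property to $n-K-K'$. Then $n-n_1$ is a multiple of $g$ in $[K',K+K']$. Using (\ref{graft}) with a loop of this size gives $a_{i,n}\ge n^{-C}$. The finitely many remaining $n\ge2$ are covered by enlarging $C$. Together with Lemma~\ref{lem-upper}, this proves (\ref{coef}).

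\emph{The height.} Consider timed trees with a marked node that has $l$ proper ancestors and a time above $n^{-2}$. Their mass is the $i$th component of
\[
 \int_{z>t_1>\dots>t_l>t>n^{-2}}J(t_1)\cdots J(t_l)\,y'(t)\dd t\dd t_l\cdots\dd t_1 .
\]
Let $\eta=\sum_jy_j''/y_j'$. For $t\le s$ we have $J(s)y'(t)\le y''(s)\le\eta(s)y'(s)$. So the integrand is at most $\eta(t_1)\cdots\eta(t_l)\,y'(z)$. The integral of $\eta$ over $(n^{-2},z)$ is $\log\Pi_n$. By (\ref{quarter}),
\[
 \tfrac14\,a_{i,n}z^n\,\PP(H_n\ge l)\le y_i'(z)\,\frac{(\log\Pi_n)^l}{l!}.
\]
Now (\ref{Pi}) and (\ref{coef}) give (\ref{tail}). The remaining assertions follow from $l!\ge(l/e)^l$ and from $n\le Q^{H_n+1}$.
\end{proof}

Neither hypothesis can be dropped. A linear specification produces paths. The reducible system $y_1'=y_1^2$, $y_2'=y_1^2y_2$, with initial values $1$, gives $y_2=e^{z/(1-z)}$. Its nodes of type $2$ form a path, and their number is distributed as the number of components of a fragmented permutation, which is of order $\sqrt n$ \cite[Chapter VIII]{FS}.

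The theorem also covers the unbounded degrees produced by the usual labeled constructions. Here $\mathcal Z^\square$ is a node bearing the smallest label.

\begin{corollary}
Let nonempty classes be defined by $\mathcal A_i=\mathcal Z^\square\times\Psi_i(\mathcal A_1,\dots,\mathcal A_r)$. Assume that each $\Psi_i$ is built from the neutral class and the $\mathcal A_j$ by sums, products, and the operators $\mathrm{Set}$, $\mathrm{Seq}$, $\mathrm{Cyc}$ applied to classes without objects of size $0$. If the dependency graph is strongly connected and some $\Psi_i$ is not affine, then (\ref{coef}) and (\ref{tail}) hold.
\end{corollary}

\begin{proof}
Introduce a type for each $\mathcal A_j$ and for each subexpression $\mathrm{Set}(\mathcal E)$, $\mathrm{Seq}(\mathcal E)$ or $\mathrm{Cyc}(\mathcal E)$. With each $\mathrm{Cyc}(\mathcal E)$, add the type $\mathrm{Seq}(\mathcal E)$. Every $\Psi_j$ and every $\mathcal E$ is a polynomial in these types. Removing the smallest label gives
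\[
 \mathcal A_j'=\Psi_j,\quad\mathrm{Set}(\mathcal E)'=\mathcal E'\,\mathrm{Set}(\mathcal E),\quad\mathrm{Seq}(\mathcal E)'=\mathcal E'\,\mathrm{Seq}(\mathcal E)^2,\quad\mathrm{Cyc}(\mathcal E)'=\mathcal E'\,\mathrm{Seq}(\mathcal E).
\]
These identities expand into a polynomial specification. An original subtree stays intact until its root is removed. So ancestors remain ancestors, and the height does not decrease.

If $\mathcal A_j$ occurs inside a type, then every variable of the polynomial $\Psi_j$ occurs in the derivative of that type. By strong connectivity, every type therefore leads to every variable of every $\Psi_j$. Hence the types reachable from these variables form an irreducible specification. It is nonlinear, either by one of the last three identities or because it is the original one. A structure of $\mathcal A_i$ consists of a root and boundedly many trees of these types. Condition on their types and sizes, and apply Theorem~\ref{thm-height} to each.
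\end{proof}

\section{Expected profile}\label{sec-mean}

We call a specification \emph{balanced} if there are exponents $\alpha_i>0$ such that $y_i(t)\asymp(\rho-t)^{-\alpha_i}$ as $t\uparrow\rho$. No limit of $(\rho-t)^{\alpha_i}y_i(t)$ is assumed. By convexity, $y_i'(t)\asymp(\rho-t)^{-\alpha_i-1}$. Hence every rule $i\to(j_1,\dots,j_q)$ satisfies
\begin{equation}\label{tight}
 \alpha_{j_1}+\dots+\alpha_{j_q}\le\alpha_i+1,
\end{equation}
and each type is the head of a rule for which equality holds. We call these rules \emph{tight}. Their slots form the \emph{principal graph}.

\begin{definition}
A specification is mixing if it is balanced and, in the principal graph, some type $i_0$ can be reached from all types and the total lengths of the closed walks at $i_0$ have greatest common divisor $1$.
\end{definition}

The system (\ref{ktree}) is mixing. Proposition~\ref{prop} below gives a criterion that does not require solving the system. Let $\psi_{i,n}(\theta)=\E(e^{\I\theta D_n})$ for the random tree of type $i$.

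\begin{theorem}\label{thm-mean}
A balanced specification satisfies $a_{i,n}\asymp\rho^{-n}n^{\alpha_i-1}$ for admissible $n\ge1$. If it is mixing, there are sequences $\mu_n\asymp\log n$ and $\sigma_n^2\asymp\log n$, the same for all types, such that
\begin{equation}\label{psi}
 \psi_{i,n}(\theta)=e^{\I\theta\mu_n-\theta^2\sigma_n^2/2}+O\bigl(|\theta|\,n^{-c\theta^2}\bigr)
\end{equation}
uniformly for $|\theta|\le\pi$. In particular $\E(D_n)=\mu_n+O(1)$ and, uniformly in $d$,
\[
 \E(X_{n,d})=\frac{n}{\sqrt{2\pi\sigma_n^2}}\,e^{-(d-\mu_n)^2/(2\sigma_n^2)}+O\Bigl(\frac n{\log n}\Bigr).
\]
\end{theorem}

\begin{proof}
We take $c$ so small that $c\pi^2\le1/4$ in all exponents $c\theta^2$.

\emph{Step 1: analytic continuation.} We claim that there is $\varepsilon>0$ such that, for all small $\varphi>0$ and $t_0=1-\varphi$,
\begin{equation}\label{gap}
 |y_i(t_0e^{\I\varphi})|\le(1-\varepsilon)\,y_i(t_0).
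\end{equation}
Let $N$ be the size under $\nu_{i,t_0}/y_i(t_0)$. The variables $\varphi N$ have bounded means, so they form a tight family. Any limit $Y$ in distribution as $\varphi\to0$ satisfies
\[
 \E(e^{-xY})=\lim\frac{y_i(t_0e^{-x\varphi})}{y_i(t_0)}\asymp(1+x)^{-\alpha_i}\qquad(x\ge0).
\]
If (\ref{gap}) failed, some limit would have $|\E(e^{\I Y})|=1$. It would be supported by a coset of $2\pi\mathbb Z$, with a smallest atom $x_0\ge0$. Then $\E(e^{-xY})\asymp e^{-xx_0}$, a contradiction. For the remaining $\varphi\le\pi/g$, inequality (\ref{gap}) holds with $t_0=1/2$, since two admissible sizes differ by $g$.

Since $y_i'/y_i\le C/(1-t)$ for $t\ge1/4$, there is $\delta>0$ such that $|y(t_0e^{\I\varphi})|\le y(t_0-2\delta\varphi)$ for all $0<\varphi\le\pi/g$. Every derivative of $y$ is a polynomial in $y$ with nonnegative coefficients. So the Taylor series of $y$ at $t_0e^{\I\varphi}$ is majorized by its Taylor series at $t_0-2\delta\varphi$. This continues $y$ to the points $te^{\I\varphi}$ with $t_0\le t\le1+\delta\varphi$, where $|y_i|\le y_i(1-\delta\varphi)\le C\varphi^{-\alpha_i}$. For $t\le t_0$ we use $|y_i(te^{\I\varphi})|\le y_i(t)$. Negative $\varphi$ are handled by conjugation. Thus, for all small $\delta'>0$, the function $y$ is analytic on
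\[
 \Delta=\{z\ne1:\ |z|\le1+\delta',\ |\arg z|\le\pi/g,\ |\arg(z-1)|\ge\pi/2-\delta'\}.
\]
By the bounds just obtained and (\ref{tight}), we have on $\Delta$, for $\omega:i\to j$,
\begin{equation}\label{Delta}
 |y_i|\le C|1-z|^{-\alpha_i},\qquad|y_i'|\le C|1-z|^{-\alpha_i-1},\qquad|J_\omega|\le C|1-z|^{\alpha_j-\alpha_i-1}.
\end{equation}

\emph{Step 2: the coefficients.} Let $\gamma_n$ be the boundary of $\Delta\setminus\{|z-1|<1/n\}$, without the radii $\arg z=\pm\pi/g$. This is the usual contour of singularity analysis \cite[Chapter VI]{FS}, and $\int_{\gamma_n}|z|^{-n-1}|\mathrm{d}z|=O(1/n)$. For $m$ admissible for $j$, rotational symmetry gives
\begin{equation}\label{cauchy}
 a_{j,m}=\frac g{2\pi\I}\int_{\gamma_n}y_j(z)z^{-m-1}\dd z .
\end{equation}
Taking $m=n$ gives $a_{j,n}\le Cn^{\alpha_j-1}$.

Suppose that $n^{1-\alpha_i}a_{i,n}\to0$ along a sequence of admissible sizes. By (\ref{Delta}) and Montel's theorem, we may assume that for each $j$ the function $n^{-\alpha_j}y_j(1-x/n)$ converges to a limit $f_j(x)$, locally uniformly in a sector slightly wider than $|\arg x|\le\pi/2+\delta'$. Dominated convergence in (\ref{cauchy}) then shows that
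\[
 n^{1-\alpha_j}a_{j,m}\to F_j(s)\qquad\text{when $m$ is admissible and }m/n\to s>0 .
\]
Here $F_j(s)$ is a constant multiple of the integral of $f_j(x)e^{sx}$ along a contour whose two rays lie in $\operatorname{Re}x<0$. So $F_j$ is real analytic and nonnegative on $(0,\infty)$. The upper bound on the coefficients allows us to pass to the limit in the series for $y_j(1-1/n)$, and this gives $\int_0^\infty F_j(s)e^{-s}\dd s=gf_j(1)>0$. Hence the zeros of $F_j$ are isolated.

For a tight rule $j\to(j_1,\dots,j_q)$ of weight $w$, we have $ma_{j,m}\ge w[z^{m-1}]y_{j_1}\cdots y_{j_q}$. By Fatou's lemma,
\[
 sF_j(s)\ge wg^{1-q}\,(F_{j_1}*\dots*F_{j_q})(s).
\]
If $q\ge2$, the right side is positive for all $s>0$. If $q=1$, then $\alpha_{j_1}=\alpha_j+1$. By descending induction on $\alpha_j$, all the $F_j$ are therefore positive everywhere. This contradicts $F_i(1)=0$ and proves the first assertion.

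\emph{Step 3: the path to a marked node.} Assume now that the specification is mixing. Put $t=1-e^{-s}$ with $s\ge1$. On the scale $s$, the rate (\ref{rate}) of a slot $\omega:i\to j$ is $\beta_\omega(s)=(1-t)J_\omega y_j'/y_i'$. By (\ref{tight}), all these rates are bounded, and those of the principal graph are bounded below. Define
\[
 (A_\theta f)_i=\sum_j\sum_{\omega:i\to j}\beta_\omega\,(e^{\I\theta\ell_\omega}f_j-f_i),\qquad(B_pf)_i=\sum_j\sum_{\omega:i\to j}\beta_\omega\,\ell_\omega^{\,p}f_j\quad(p=1,2).
\]
Let $U_\theta(s,s')$ be the propagator of $f'=A_\theta f$. Then $(U_\theta(s,s')f)_i=\E(e^{\I\theta L}f_\chi)$, where the chain starts in state $i$ at $s$, runs down to $s'$, ends in state $\chi$, and crosses slots of total length $L$.

From each type, the principal graph has two walks to $i_0$ whose total lengths differ by $1$. In any unit interval, the chain follows exactly a given one of them with probability at least some $c_0>0$. So, in the supremum norm, $\|U_\theta(s+1,s)\|\le1-2c_0+c_0|1+e^{\I\theta}|\le1-c\theta^2$. Also, $U_0(s+1,s)$ contracts $\operatorname{osc}f=\max_{i,j}|f_i-f_j|$ by the factor $1-c_0$; this is the classical contraction for inhomogeneous chains~\cite{Do}. Thus
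\begin{equation}\label{contract}
 \|U_\theta(s,s')\|\le Ce^{-c\theta^2(s-s')},\qquad\operatorname{osc}\bigl(U_0(s,s')f\bigr)\le Ce^{-c(s-s')}\operatorname{osc}f .
\end{equation}

If $f$ is bounded, the solution of $x'=A_0x+f$, $x(1)=0$, has bounded oscillation by (\ref{contract}). Since $A_0\one=0$, its derivative is bounded too. Apply this to
\begin{align*}
 x'&=A_0x+B_1\one, & x&=\mu\one+b,\\
 \tilde x'&=A_0\tilde x+B_1b+\tfrac12B_2\one-\mu'b, & \tilde x&=\tfrac12V\one+\tilde b,
\end{align*}
where the scalar functions $\mu$ and $V$ are fixed by $b_1=\tilde b_1=0$. Then $b$, $\tilde b$, $\mu'$ and $V'$ are bounded. The number $\mu(s)$ is the mean length crossed between $s$ and $1$ from state $1$. Each unit interval contributes at least $c_0$ to it, so $\mu(s)\asymp s$ for large $s$.

Put $\Lambda(s)=\I\theta\mu(s)-\theta^2V(s)/2$ and $\tilde P=e^\Lambda(\one+\I\theta b-\theta^2\tilde b)$. We have $A_\theta=A_0+\I\theta B_1-\theta^2B_2/2+O(|\theta|^3)$. The two equations above say exactly that the terms of order $\theta$ and $\theta^2$ cancel in $\tilde P'-A_\theta\tilde P$. Therefore
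\begin{equation}\label{duhamel}
 \tilde P(s)=U_\theta(s,1)\one+\int_1^sU_\theta(s,s')\,O\bigl(|\theta|^3e^{-\theta^2V(s')/2}\bigr)\dd s' .
\end{equation}
Take $\theta=K/\sqrt s$ with $K$ fixed. Since $V(s')=O(s')$, we get $e^{-K^2V(s)/(2s)}\le Ce^{-cK^2}+o(1)$ as $s\to\infty$. A large $K$ shows that $V(s)\asymp s$ for large $s$. Extend $\mu$ and $V$ by $0$ on $[0,1]$. Then, for $0\le s\le s'$,
\begin{equation}\label{lip}
 |e^{\Lambda(s)}|\le Ce^{-c\theta^2s},\qquad|e^{\Lambda(s')}-e^{\Lambda(s)}|\le C|\theta|\,(s'-s)\,e^{-c\theta^2s}.
\end{equation}
We define $\mu_n=\mu(\log n)$ and $\sigma_n^2=V(\log n)$.

\emph{Step 4: the generating function on the real axis.} Let $M_i(z)=\sum_nna_{i,n}\psi_{i,n}(\theta)z^n$, and let $J^\theta_{ij}=\sum_{\omega:i\to j}e^{\I\theta\ell_\omega}J_\omega$. Decomposition at the root gives the linear equation
\[
 M'=y'+J^\theta M,\qquad M(0)=0 .
\]
So $M$ is analytic on $\Delta$ and smooth in $\theta$, and it equals $zy'$ when $\theta=0$. The functions $P_i(s)=M_i(t)/y_i'(t)+e^{-s}$ satisfy
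\[
 P'=A_\theta P-e^{-s}A_\theta\one=A_\theta P+O(|\theta|e^{-s}),\qquad P(1)=\one+O(|\theta|).
\]
Compare this with (\ref{duhamel}), using (\ref{contract}) and (\ref{lip}). We find that $P-\tilde P=O(|\theta|(1+\theta^2s)e^{-c\theta^2s})$, and the factor $1+\theta^2s$ is absorbed by decreasing $c$. Since also $e^{-s}(1-e^{\Lambda(s)})=O(|\theta|se^{-s})$, we obtain
\begin{equation}\label{Mest}
 M_i(z)=e^{\Lambda(s)}zy_i'(z)+O\bigl(|\theta|\,e^{(\alpha_i+1-c\theta^2)s}\bigr)
\end{equation}
at the real point $z=1-e^{-s}$.

\emph{Step 5: extraction of coefficients.} Fix $s\ge s_0$, with $s_0$ a large constant. The function $E(z)=M(z)-e^{\Lambda(s)}zy'(z)$ satisfies
\[
 E'=J^\theta E+e^{\Lambda(s)}(J^\theta-J)\,zy'+(1-e^{\Lambda(s)})\,y' .
\]
Parametrize the arc $\{|1-z|=e^{-s}\}\cap\Delta$ by its angle, and use the coordinates $e^{-(\alpha_i+1)s}E_i$. By (\ref{Delta}) and (\ref{lip}), we get a linear equation with bounded coefficients and with a source term $O(|\theta|e^{-c\theta^2s})$. Gronwall's inequality thus extends (\ref{Mest}) to the whole arc. On the compact part of $\Delta$ where $|1-z|\ge e^{-s_0}$, we have $M=zy'+O(|\theta|)$, so (\ref{Mest}) holds there with $s=s_0$.

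On $\gamma_n$ we have $s\le\log n$. So (\ref{Mest}) and (\ref{lip}) give, uniformly on $\gamma_n$,
\[
 M_i(z)-e^{\Lambda(\log n)}zy_i'(z)=O\bigl(|\theta|(1+\log n-s)\,e^{(\alpha_i+1-c\theta^2)s}\bigr)=O\bigl(|\theta|\,n^{\alpha_i+1-c\theta^2}\bigr).
\]
Extract the coefficient of $z^n$ as in (\ref{cauchy}), and divide by $na_{i,n}\asymp n^{\alpha_i}$. This proves (\ref{psi}) for large $n$; for bounded $n$ it is trivial. Letting $\theta\to0$ gives the mean depth. Fourier inversion gives the expected profile, because
\begin{equation}\label{int}
 \int_{-\pi}^\pi|\theta|\,n^{-c\theta^2}\dd\theta+\int_{|\theta|>\pi}e^{-\theta^2\sigma_n^2/2}\dd\theta=O\Bigl(\frac1{\log n}\Bigr).
\end{equation}
This completes the proof.
\end{proof}

The following criterion can be read off the rules.

\begin{proposition}\label{prop}
Let positive numbers $\alpha_i$ satisfy (\ref{tight}) for all rules, and call a rule tight when equality holds. Suppose that each type is the head of a tight rule. Suppose also that, for each nonempty proper set $S$ of types, some tight rule has its head outside $S$ and all its slots in $S$. Then the specification is balanced with exponents $\alpha_i$, and its principal graph is strongly connected.
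\end{proposition}

\begin{proof}
Let $Y_+$ and $Y_-$ be the maximum and the minimum of the functions $y_i^{1/\alpha_i}$. Almost everywhere near $t=1$, inequality (\ref{tight}) gives $Y_+'\le CY_+^2$, and the tight rules give $Y_-'\ge cY_-^2$. Since $Y_+\to\infty$ and $Y_-$ is finite on $(0,1)$, it follows that
\[
 Y_+(t)\ge c/(1-t),\qquad Y_-(t)\le C/(1-t).
\]
Suppose that $y_j(t)\ge(K/\varepsilon)^{\alpha_j}$ for all $j\in S$. A tight rule of weight $w$, with head $i$ and slots in $S$, then gives $y_i(t+\varepsilon)\ge wK^{\alpha_i+1}\varepsilon^{-\alpha_i}$. Start from a type attaining $Y_+(t)$, and enlarge $S$ one type at a time, with $\varepsilon=(1-t)/(2r)$. We obtain
\[
 \varepsilon\,Y_-\bigl((1+t)/2\bigr)\ge f\bigl(\varepsilon Y_+(t)\bigr)
\]
for a fixed positive increasing function $f$ that tends to infinity. The left side is bounded above, so $\varepsilon Y_+(t)$ is bounded above. The argument of $f$ is bounded below, so the left side is bounded below. Hence $Y_\pm\asymp1/(1-t)$. Finally, the same enlargement started from $S=\{j\}$ shows that every type leads to $j$ in the principal graph.
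\end{proof}

For instance, write an equation $y^{(m)}=\phi(y)$, with $\phi$ a polynomial of degree $D\ge2$, as a system in $y,y',\dots,y^{(m-1)}$. The proposition applies with the exponent $j+m/(D-1)$ for $y^{(j)}$. If the slots of $\phi$ have length $1$ and the auxiliary slots have length $0$, the specification is mixing. This covers, for every order $m$, the polynomial equations of this form that occur in \cite{BFS,KP,BDFGH,BW}.

\section{Limiting profile and width}\label{sec-profile}

We now pass from the mean to the profile itself. As for binary search trees~\cite{CDJ}, we estimate the second moment of its Fourier transform.

\begin{theorem}\label{thm-profile}
For a mixing specification,
\[
 \E\Bigl(\sup_d\Bigl|X_{n,d}-\frac n{\sqrt{2\pi\sigma_n^2}}\,e^{-(d-\mu_n)^2/(2\sigma_n^2)}\Bigr|\Bigr)=O\Bigl(\frac n{\log n}\Bigr).
\]
In particular $\E\bigl|W_n-n/\sqrt{2\pi\sigma_n^2}\,\bigr|=O(n/\log n)$.
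\end{theorem}

\begin{proof}
Given the rule at the root and the sizes of the subtrees, these subtrees are independent random trees of their types and sizes. We first show that
\begin{equation}\label{hooks}
 \E\Bigl(\sum_vh(v)^{3/2}\Bigr)\le Cn^{3/2}.
\end{equation}
Let $Z_l$ be the subtree size after $l$ steps on the path to a uniform node, with $Z_l=0$ beyond that node. The left side of (\ref{hooks}) equals $n\sum_l\E(Z_l^{1/2})$.

For large $n$, the estimate $a_{j,m}\asymp m^{\alpha_j-1}$ shows that the root uses any given tight rule of its type with probability at least $c$. If this rule has at least two slots, the same holds with the further requirement that all subtrees have size at least $n/(2Q)$. A tight rule with one slot raises the exponent by $1$, so at most $r-1$ such rules can follow each other. Hence $Z_r\le(1-1/(2Q))Z_0$ with probability at least $c$. This also holds for bounded $n$, since the uniform node may be the root. By the Markov property, $\E(Z_{l+r}^{1/2})\le(1-c)\E(Z_l^{1/2})$, and (\ref{hooks}) follows.

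Let $\hat X_n=\sum_dX_{n,d}e^{\I\theta d}$ and $\mathcal V_{i,n}=\E|\hat X_n-n\psi_{i,n}|^2$. Let the nonempty subtrees of the root occupy the slots $\omega$, with types $j_\omega$ and sizes $m_\omega$. Since $1+\sum_\omega m_\omega=n$, conditioning on these data gives
\[
 \mathcal V_{i,n}=\E\Bigl(\sum_\omega\mathcal V_{j_\omega,m_\omega}\Bigr)+\E\Bigl|1-\psi_{i,n}+\sum_\omega m_\omega\bigl(e^{\I\theta\ell_\omega}\psi_{j_\omega,m_\omega}-\psi_{i,n}\bigr)\Bigr|^2 .
\]
By (\ref{psi}) and (\ref{lip}), we have $|1-\psi_{i,n}|\le C|\theta|(1+\log n)$ and, for $1\le m\le n$,
\[
 m\,\bigl|e^{\I\theta\ell_\omega}\psi_{j,m}-\psi_{i,n}\bigr|\le C|\theta|\,m^{1-c\theta^2}\bigl(1+\log(n/m)\bigr)\le C|\theta|\,n^{1-c\theta^2}.
\]
So the last term of the recurrence is at most $C\theta^2n^{2-2c\theta^2}$. We iterate, and use $2-2c\theta^2\ge3/2$ and (\ref{hooks}):
\[
 \mathcal V_{i,n}\le C\theta^2\,\E\Bigl(\sum_vh(v)^{2-2c\theta^2}\Bigr)\le C\theta^2n^{2-2c\theta^2}.
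\]
With (\ref{psi}), this gives $\E|\hat X_n-ne^{\I\theta\mu_n-\theta^2\sigma_n^2/2}|\le C|\theta|n^{1-c\theta^2}$. By Fourier inversion, the supremum in the theorem is at most the integral of this modulus over $[-\pi,\pi]$, plus $n$ times the Gaussian tail in (\ref{int}). The first claim follows from (\ref{int}). The second follows by maximizing over $d$.
\end{proof}

\begin{corollary}
For random increasing $k$-trees, Theorem~\ref{thm-profile} holds with
\[
 \mu_n=\frac{\log n}{kS_1},\qquad\sigma_n^2=\frac{S_2}{kS_1^3}\log n,\qquad\text{where }S_p=\sum_{1\le j\le k}j^{-p}.
\]
Thus $W_n\sqrt{\log n}/n$ converges in mean to $\sqrt{kS_1^3/(2\pi S_2)}$.
\end{corollary}

\begin{proof}
For (\ref{ktree}), all the rates $\beta_\omega$ equal $1/k$. As they are constant, (\ref{contract}) shows that $b$, $\tilde b$, $\mu'$ and $V'$ converge exponentially fast. In the limit, the equations of Step 3 say that $\I\theta\mu'(\infty)-\theta^2V'(\infty)/2$ is the second-order expansion of the simple eigenvalue $\zeta$ of $A_\theta$ near $0$.

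Here $(A_\theta f)_j=(j/k)(f_{j-1}-f_j)$ with $f_0=e^{\I\theta}f_k$. So $\prod_j(1+k\zeta/j)=e^{\I\theta}$, which gives
\[
 \zeta=\frac{\I\theta}{kS_1}-\frac{S_2\,\theta^2}{2kS_1^3}+O(|\theta|^3).
\]
The stated values of $\mu_n$ and $\sigma_n^2$ are thus correct up to $O(1)$. Such a change moves the Gaussian curve by $O(n/\log n)$.
\end{proof}

These estimates describe the levels $d=\mu_n+O(\sqrt{\log n})$, where most of the nodes lie. They do not give the relative size of $X_{n,d}$ far from $\mu_n$.

\section{Oscillations}\label{sec-osc}

The polynomial bounds of Theorem~\ref{thm-height} cannot be replaced by a critical exponent, and the mean depth need not be asymptotic to a multiple of $\log n$. The mechanism is the attracting heteroclinic cycle of May and Leonard~\cite{ML}, whose time averages are known to oscillate~\cite{Ga}. Three types take turns in driving the singularity.

\begin{theorem}\label{thm-osc}
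Consider the irreducible specification
\[
 y_1'=2y_1^3+3y_1y_3,\qquad y_2'=4y_2^2+6y_1^2y_2,\qquad y_3'=4y_3^2+6y_2y_3,\qquad y(0)=(1,1,2),
\]
with all lengths equal to $1$. All sizes are admissible, and the trees of type $1$ satisfy
\begin{gather*}
 \liminf_{n\to\infty}\frac{\log(a_{1,n}\rho^n)}{\log n}\le-\frac34<-\frac12\le\limsup_{n\to\infty}\frac{\log(a_{1,n}\rho^n)}{\log n},\\
 \liminf_{n\to\infty}\frac{\E(D_n)}{\log n}\le\frac{12}7<\frac{27}{14}\le\limsup_{n\to\infty}\frac{\E(D_n)}{\log n}.
\end{gather*}
\end{theorem}

\begin{proof}
Admissibility follows from $y(0)>0$. Indices are taken modulo $3$.

\emph{The dynamics.} The vector $x=(y_1^2,y_2,y_3)$ satisfies $x_i'=4x_i(x_i+\frac32x_{i-1})$. Put $S=x_1+x_2+x_3$, $p_i=x_i/S$ and $e_2=p_1p_2+p_2p_3+p_3p_1\le1/3$. Let a dot denote differentiation with respect to $\tau=4\int_0^tS$. Then
\[
 \frac{\dot x_i}{x_i}=p_i+\tfrac32p_{i-1},\qquad\frac{\dot S}S=1-\frac{e_2}2,\qquad\sum_i\frac{\dot p_i}{p_i}=-\frac{1-3e_2}2 .
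\]
Since $S\to\infty$ as $t\uparrow\rho$, the second relation gives $\tau\to\infty$ and $S\asymp1/(\rho-t)$. By the third, $p_1p_2p_3$ never exceeds its initial value $1/32<1/27$. So $e_2$ stays away from $1/3$, and $p_1p_2p_3\le e^{-c\tau}$.

By compactness, there is a sequence $T\to\infty$ along which, at $\tau=Tu$, the functions $T^{-1}\log x_i$ converge locally uniformly in $u\ge0$ to limits $\zeta_i(u)$, and the $p_i$ converge weakly to limits $\bar p_i(u)$. We have $\zeta_i(0)=0$, $\zeta_i'=\bar p_i+\frac32\bar p_{i-1}$ and $\sum_i\bar p_i=1$. Moreover $\bar p_i=0$ almost everywhere on $\{\zeta_i<\max_j\zeta_j\}$. The decay of $p_1p_2p_3$ shows that the three $\zeta_i(u)$ are never all equal for $u>0$.

Call \emph{phase $i$} a maximal interval on which $\zeta_i$ is the unique maximum. There $\zeta_i,\zeta_{i+1},\zeta_{i+2}$ have slopes $1,\frac32,0$. So a phase can neither start at $0$ nor be infinite. Near a tie $\zeta_i=\zeta_{i+1}>\zeta_{i+2}$, we have $(\zeta_{i+1}-\zeta_i)'=\bar p_{i+1}+\bar p_i/2\ge1/2$. Hence such ties are isolated in $(0,\infty)$, and a phase $i$ is followed by a phase $i+1$.

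At the end of a phase $i$ of length $L$, the function $\zeta_{i+2}$ is at distance $L$ below the maximum. It then catches up at speed $1/2$, so the next phase has length $2L$. Therefore the phases are intervals of the form $(L,2L)$, and $\max_j\zeta_j(u)=u$. In particular $\log\frac1{\rho-t}\sim Tu$ at $\tau=Tu$.

\emph{The exponent.} Fix a phase $1$, say $(L,2L)$. Then $\zeta_1(2L)=\zeta_1(4L)=2L$. So $\log y_1(t)/\log\frac1{\rho-t}$ has both $1/2$ and $1/4$ as limit points. For $\gamma>-1$, an upper or lower bound $n^\gamma$ on $a_{1,n}\rho^n$ for all large $n$ implies the corresponding bound of order $(\rho-t)^{-\gamma-1}$ on $y_1(t)$. This proves the first line.

\emph{The depth.} Fix $u\in(L,2L)$, and let $t$ correspond to $\tau=Tu$. Consider a tree with a marked node under the normalized measure of Section~\ref{sec-def}, with parameter $t$ and type $1$. On the scale $\tau$, the chain (\ref{rate}) has bounded rates. Inside a phase $i$, its total rate in state $i$ tends to $3/2$ if $i=1$, and to $2$ otherwise. Its only changes of state are from $i$ to $i-1$, at the rate
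\[
 \frac{\frac32p_{i-1}}{p_i+\frac32p_{i-1}}\,\bigl(p_{i-1}+\tfrac32p_{i-2}\bigr).
\]
This rate tends to $1$ inside a phase $i-1$. It is exponentially small in $T$ on compact subsets of $\{\zeta_{i-1}<\zeta_i\}$, a set which contains each phase $i$ and a neighborhood of its right end.

The chain starts in state $1$ and runs backwards through the phases. By induction over the phases, the following holds for each small $\varepsilon>0$ with probability tending to $1$: on $[\varepsilon,u]$, at distance more than $\varepsilon^2$ from the ties, the state of the chain is the index of the phase. The phases $1$ cover a part of $(0,u)$ of measure $u-L+L/8+L/64+\dots=u-6L/7$. Stopping the chain at the uniform time of the marked node removes only $O(1)$ jumps on average. So the mean depth of the marked node is asymptotic to
\begin{equation}\label{depth}
 \Bigl(\frac32+\frac{3L}{7u}\Bigr)\log\frac1{\rho-t}.
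\end{equation}
As $u$ ranges over $(L,2L)$, the first factor ranges over $(12/7,27/14)$.

This mean depth is also the average of $\E(D_n)$ with respect to the law of the size $N$ of the marked tree. We have $\E(N)=1+ty_1''/y_1'=O(1/(\rho-t))$. If $t_-$ corresponds to $\tau=T(u-\varepsilon)$, then
\[
 \PP\Bigl(N\le\frac1{\rho-t_-}\Bigr)\le C\,\E\bigl((t_-/t)^{N-1}\bigr)=C\,\frac{y_1'(t_-)}{y_1'(t)}\to0 .
\]
With Jensen's inequality, these two estimates give $\E(\log N)\sim\log\frac1{\rho-t}$. Hence every value of the factor in (\ref{depth}) lies between the lower and upper limits of $\E(D_n)/\log n$. This proves the second line.
\end{proof}

\end{document}
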